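# Finite-temperature dynamical phase transitions of the fidelity Loschmidt echo in short-range lattice models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two-band systems, any non-zero temperature removes the Dynamical Phase Transitions (DPTs) of the fidelity Loschmidt Echo (LE). We prove that this does not extend to short-range systems in general. First, we quench the nearest-neighbour Ising ferromagnet in dimension $d\ge2$ to a transverse field, possibly accompanied by weak exchange interactions of XXZ symmetry. The fidelity rate function keeps its cusp at all sufficiently low temperatures, at exactly the zero-temperature critical time, and we bound the jump of its derivative from both sides. The proof rests on a Peierls inequality for the trace norm. Second, we construct one nearest-neighbour fermionic model with bounded, limit-periodic couplings, whose rate function we compute exactly. Starting from a thermal product state, it shows Onsager singularities at every finite temperature.

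## I. Introduction

Heyl, Polkovnikov and Kehrein [1] found that the return probability after a quench can define a rate function that is non-analytic in time. Such DPTs have since been observed with trapped ions [2]. Since laboratory states are mixed, it is important to know whether the singularities survive at temperature $T>0$.

Two mixed-state versions of the LE are in use. The interferometric LE can remain critical at finite temperature [3,4] (see also [5]). The fidelity LE [6,7] measures how well the initial and evolved states can be distinguished. Mera *et al.* [8] compared the two through their dynamical susceptibilities for two-band Hamiltonians. They found that temperature smears out the transitions of the fidelity LE, and argued that this echo is the appropriate one for many-body systems. Sedlmayr, Fleischhauer and Sirker [9] found the same smoothing in free-fermion chains, as did Ref. [4].

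Evidence in the other direction comes from Lang, Frank and Halimeh [10], who found thermal cusps in the fully connected Ising model by exact diagonalisation and mean-field arguments. For short-range Ising models in two dimensions, there are studies of the zero-temperature echo [11] and of a different notion of DPT, based on late-time order [12]. We know of no earlier proof that the thermal fidelity LE of a short-range quench can be singular.

In this paper, we give two such proofs. The first shows that the transition between symmetry-broken sectors, described by Heyl [13] at $T=0$, survives at low temperature in $d\ge 2$, also with interactions in the final Hamiltonian. The second shows that no temperature is high enough to exclude fidelity DPTs in all short-range models. The results are stated in Sec. III and proved in the Appendix.

## II. Dynamical phase transitions and the fidelity rate function

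### A. Fidelity Loschmidt echo at $T>0$

Consider a box $\Lambda=\{1,\dots,L\}^d$ with $N=L^d$ sites and open boundaries. The state $\rho\propto e^{-\beta H_i}$ evolves under $U(t)=e^{-itH_f}$. With $A=e^{-\beta H_i/2}$, the fidelity LE is

$$
\mathcal F(t)=\mathrm{Tr}\sqrt{\sqrt\rho\,U\rho U^\dagger\sqrt\rho}=\frac{\|M(t)\|_1}{\mathrm{Tr}A^2},\qquad M(t)=A\,U(t)A, \tag{1}
$$

where $\|\cdot\|_1$ is the trace norm. A DPT is a non-analytic point of

$$
g(t)=-\lim_{L\to\infty}\frac1N\log\mathcal F(t). \tag{2}
$$

### B. Two-band systems

Take two fermionic orbitals with single-particle Hamiltonians $\sigma^z$ before the quench and $\varepsilon\sigma^x$ after it. Their echo is $e^{\ell(\varepsilon t)}$, where [6,9]

$$
\ell(\varphi)=\log\frac{1+\sqrt{1+\sinh^2\!\beta\,\cos^2\!\varphi}}{1+\cosh\beta}. \tag{3}
$$

This function is real analytic for $\beta<\infty$. The rate function of a two-band model is a momentum integral of such terms, which explains the smoothing found in [8,9].

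The argument uses the independence of the modes. Positivity of $\mathcal F$ alone is not enough, since a positive partition function can also become singular in the thermodynamic limit. We now exhibit this in two models.

## III. DPTs of short-range models at finite temperatures

### A. Ising ferromagnet in a transverse field ($d\ge2$)

Let $X_x,Y_x,Z_x$ be the Pauli matrices at site $x$, and take

$$
H_i=-\sum_{\langle xy\rangle}Z_xZ_y,\qquad H_f=-h\sum_xX_x+V,\qquad V=\sum_{D\subset\Lambda}v_D, \tag{4}
$$

with $h>0$. The interaction is translation invariant. Each Hermitian term $v_D$ acts on a connected set $D$ of at most $r$ sites, has norm at most $J$, and satisfies

$$
\Big[v_D,\sum_{x\in D}X_x\Big]=0,\qquad \Big[v_D,\prod_{x\in D}Z_x\Big]=0. \tag{5}
$$

Examples are the XXZ exchange $J_\perp(Y_xY_y+Z_xZ_y)+J_\parallel X_xX_y$, its further-neighbour versions, and ring exchange. No integrability is assumed.

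For $V=0$ and $T=0$, the initial state is an equal mixture of the two ferromagnetic ground states, and $g=-\log\max(|\cos ht|,|\sin ht|)$. The slope jumps from $h$ to $-h$ at

$$
t_n=\frac{(2n+1)\pi}{4h},\qquad n=0,1,\dots
$$

**Result 1.** *Let $d\ge2$. There are positive constants $\beta_0,c,C$, depending only on $d$ and $r$, with the following property. If $\beta_0\le\beta<\infty$ and $Jt_n\le c$, then $g(t)$ exists for $|t-t_n|\le1/(4h)$. It has one-sided derivatives at $t_n$, and*

$$
|g'(t_n^-)-h|\le\epsilon h,\qquad |g'(t_n^+)+h|\le\epsilon h,\qquad \epsilon=C\big(e^{-2d\beta}+Jt_n\big)\le\tfrac12. \tag{6}
$$

*On the square lattice with $V=0$, every $t_n$ is a cusp as soon as $\beta>\frac12\log(9+6\sqrt2)\approx1.43$, and*

$$
1-\frac{72}{(e^{2\beta}-9)^2}\ \le\ \frac{g'(t_n^-)-g'(t_n^+)}{2h}\ \le\ 1. \tag{7}
$$

The explicit range covers temperatures up to about $0.3$ times the Curie temperature. At $\beta=2$, the cusp retains more than 96% of its zero-temperature jump. The allowed interaction strength in (6) does not depend on $\beta$.

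The zero-temperature argument, in which the contributions of two ordered states cross, does not prove this. At $T>0$, selecting an ordered state by a boundary field changes $\log\mathcal F$ only by $O(L^{d-1})$, so both contributions have the same rate. One has to show that domains of the competing order do not round the crossing, as they do in the chain [9].

We do this with Peierls' contour argument [14], applied to the matrix $M(t_n)$ in the $Z$ basis. At $t_n$, flipping a domain in the row configuration alone leaves the trace norm unchanged, apart from a cost on the domain wall. The same holds for the columns. Both configurations therefore order, and the sign of $t-t_n$ selects their relative orientation.

### B. Ring model (2D)

Each site of the square lattice now carries five spinless fermionic orbitals: $a_{x,1},a_{x,2},b_{x,1},b_{x,2}$ and $c_x$. The initial Hamiltonian is a staggered potential,

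$$
H_i=\sum_x\sum_{j=1,2}(-1)^{x_1+x_2+j}\big(a^\dagger_{x,j}a_{x,j}+b^\dagger_{x,j}b_{x,j}\big), \tag{8}
$$

so $\rho$ is a product state. Put $s_x=2c_x^\dagger c_x-1$.

An integer has *level* $k\ge1$ if it equals $2^{k-1}$ modulo $2^k$. A site is a *node of level $k$* if both of its coordinates have level $k$. These nodes form a square lattice of spacing $2^k$.

To each pair of neighbouring level-$k$ nodes $x$ and $y=x+2^ke_1$ in $\Lambda$, we assign

$$
H_{xy}=\frac12\Big(\sum_{m=0}^{2^k-2}\sum_{j=1,2}a^\dagger_{x+me_1,j}\,a_{x+(m+1)e_1,j}+s_x\,a^\dagger_{x,1}a_{x,2}+s_y\,a^\dagger_{y-e_1,1}a_{y-e_1,2}\Big)+\text{h.c.} \tag{9}
$$

This is a ring of $\nu=2^{k+1}$ orbitals, with flux $0$ if $s_xs_y=1$ and flux $\pi$ otherwise. Vertical pairs are treated in the same way, using the $b$ orbitals. The final Hamiltonian $H_f$ is the sum over all rings of all levels.

Every row and every column has a single level, so different rings use different orbitals. All terms of $H_f$ are on-site or nearest-neighbour, with amplitude $1/2$. Neither Hamiltonian depends on $\beta$.

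Define

$$
\lambda_k^{+}(t)=\sum_{\substack{0\le j<\nu\\ j\text{ even}}}\ell\Big(t\cos\frac{\pi j}{\nu}\Big),\qquad
\lambda_k^{-}(t)=\sum_{\substack{0\le j<\nu\\ j\text{ odd}}}\ell\Big(t\cos\frac{\pi j}{\nu}\Big),\qquad
K_k=\frac{\lambda_k^+-\lambda_k^-}{2}.
$$

Let

$$
\mathcal P(K)=\frac1{8\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\big[\cosh^22K-\sinh2K\,(\cos q_1+\cos q_2)\big]dq_1dq_2 .
$$

This is Onsager's pressure of the square-lattice Ising model minus $\log2$ [15]. Its critical coupling is $K_c=\frac12\log(1+\sqrt2)$.

**Result 2.** *For every $0<\beta<\infty$ and every real $t$,*

$$
g(t)=-\sum_{k\ge1}4^{-k}\Big[\lambda_k^+(t)+\lambda_k^-(t)+\mathcal P\big(K_k(t)\big)\Big]. \tag{10}
$$

*This function is analytic outside a locally finite set of times. For every such $\beta$, there are arbitrarily large times $t_*$ at which*

$$
g''(t)=c_*\log|t-t_*|+O(1),\qquad c_*>0. \tag{11}
$$

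Keeping only the rings of level $k$ gives a periodic Hamiltonian. It has DPTs when $2^k\log\cosh(\beta/2)>K_c$, and none when the inequality is reversed.

Controlling free particles by conserved variables is a known device [16,17]. Heyl [18] related pure-state echoes to Ising partition functions with complex couplings. In (10) the couplings are real, and time drives them through the ordinary Ising critical point.

### C. Comparing the two mechanisms

In Result 1, the initial state is ordered, and the DPT is a first-order change between two ways of aligning it with the evolved state. In Result 2, the initial state has no correlations at all, and the dynamics builds an effective coupling.

At high temperature, a single mode contributes only $O(\beta^2)$ to that coupling. A ring of length of order $\beta^{-2}$, however, can collect a contribution of order one. This has no equilibrium counterpart, because the range and strength of the couplings alone fix a temperature above which thermal correlations decay exponentially [19]. The first critical time of the ring model diverges as $T\to\infty$.

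## IV. Conclusions

We have shown that the fidelity LE has finite-temperature DPTs in short-range lattice models. For the Ising ferromagnet in $d\ge2$, low temperatures neither round nor shift the cusp. For the ring model, singularities occur at every finite temperature. The smoothing found in [8,9] is thus a property of the models studied there, and it is not a general property of the fidelity.

Two restrictions remain. Result 1 uses the symmetry (5). This covers the rotating-wave approximation of the transverse-field Ising Hamiltonian, but not that Hamiltonian itself at non-zero exchange. The model of Result 2 is limit-periodic, and we do not know whether a translation-invariant finite-range model can be critical at all temperatures.

## Appendix: Analytical derivation of the singularities

Sections A–F prove Result 1, and Secs. G–H prove Result 2. In Secs. A–F, matrices are written in the $Z$ basis, labelled by $s,s'\in\{\pm1\}^\Lambda$. We put

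$$
\theta=ht,\qquad u=h(t-t_n),\qquad \varsigma=\tan(ht_n)=(-1)^n.
$$

### A. Schur multipliers

Let $\circ$ denote the entrywise product of matrices. We use the standard factorisation norm [20],

$$
\|\phi\|_*=\inf\Big\{\max_s\|\xi_s\|\,\max_{s'}\|\xi'_{s'}\|\ :\ \phi(s,s')=\langle\xi'_{s'},\xi_s\rangle\Big\},
$$

where $\xi_s,\xi'_{s'}$ are vectors in an auxiliary Hilbert space. Direct sums and tensor products of these vectors show that it is a norm and that it is submultiplicative under pointwise products. It is at least $\max|\phi|$ and at most the operator norm of the matrix $\phi$. It does not increase when rows or columns are relabelled or deleted, or when one adds spins on which $\phi$ does not depend.

Define $W|s\rangle=|s\rangle\otimes\xi_s$ and $W'|s'\rangle=|s'\rangle\otimes\xi'_{s'}$. Then $\phi\circ M$ is the partial trace of $WMW'^\dagger$, so $\|\phi\circ M\|_1\le\|\phi\|_*\|M\|_1$. Applying this to the pointwise exponentials $e^{\pm\phi}$ gives

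$$
e^{-\|\phi\|_*}\|M\|_1\le\|e^{\phi}\circ M\|_1\le e^{\|\phi\|_*}\|M\|_1. \tag{A1}
$$

### B. Expansion of the propagator

By (5), $U(t)=Re^{-itV}$ with $R=\prod_xe^{i\theta X_x}$. We show that, for $Jt_n\le c$ and complex $|u|\le1/4$,

$$
U(s,s')=R(s,s')\,e^{\Phi(s,s')},\qquad \Phi=\sum_{\Omega\subset\Lambda}\Phi_\Omega,\qquad \sum_{\Omega\ni x}\sup_{|u|\le1/4}\|\Phi_\Omega\|_*\le\eta. \tag{A2}
$$

Here $\eta=C_1Jt_n\le1$, and $C_1$ depends only on $d$ and $r$. The sets $\Omega$ are connected. Each $\Phi_\Omega$ depends only on the spins in $\Omega$, is analytic in $u$, and is independent of $\Lambda$.

For a family $B$ of interaction terms, let $w_B$ collect those monomials in the series of $e^{-itV}$ that contain every term of $B$ and no other. Then

$$
e^{-itV}=\sum_Bw_B,\qquad \|w_B\|\le(e^{J|t|}-1)^{|B|}.
$$

Call $B$ a polymer if its terms are connected by overlapping supports, and write $\Omega(B)$ for the union of those supports. In general, $w_B$ is the product over the polymers into which $B$ splits.

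Since $R$ is a product operator, $U(s,s')/R(s,s')$ is the partition function of polymers with disjoint supports and weights

$$
\zeta_B(s,s')=\frac{\langle s|R_\Omega w_B|s'\rangle}{\langle s|R_\Omega|s'\rangle},\qquad \Omega=\Omega(B).
$$

For $|u|\le1/4$, both $|\cos\theta|$ and $|\sin\theta|$ are at least $(2-e^{1/4})/\sqrt2>1/2$. The entrywise reciprocal of $e^{i\theta X}$ therefore has operator norm at most $4$. Also $\|e^{i\theta X}\|\le e^{1/4}$ and $|t|\le2t_n$. By Sec. A,

$$
\|\zeta_B\|_*\le z_B:=6^{|\Omega(B)|}\big(e^{2Jt_n}-1\big)^{|B|}.
$$

We have $|\Omega(B)|\le r|B|$, and the number of polymers with $m$ terms covering a given site is at most exponential in $m$. For small $c$, this gives

$$
\sum_{B:\,\Omega(B)\ni x}z_B\,e^{|\Omega(B)|}\le C_1Jt_n=\eta\le1.
$$

This implies the Kotecký–Preiss condition ([21]; [22], Ch. 5). The polymer partition function is then the exponential of

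$$
\sum_{k\ge1}\ \sum_{B_1,\dots,B_k}\varphi_k(B_1,\dots,B_k)\,\zeta_{B_1}\cdots\zeta_{B_k}.
$$

The Ursell coefficients $\varphi_k$ vanish unless the polymers form a connected cluster. For each $B_1$, they satisfy

$$
\sum_{k\ge1}k\sum_{B_2,\dots,B_k}|\varphi_k|\,z_{B_2}\cdots z_{B_k}\le e^{|\Omega(B_1)|}.
$$

Let $\Phi_\Omega$ be the sum over clusters with total support $\Omega$. Submultiplicativity of $\|\cdot\|_*$ then gives (A2). The Schwarz lemma, applied to each $\Phi_\Omega$, also gives

$$
\|\Phi(t)-\Phi(t_n)\|_*\le8\eta N|u|. \tag{A3}
$$

At $t=t_n$ there is an additional symmetry. There $Y_xR=\pm RZ_x$, so, on the spins of $\Omega$,

$$
\langle-s|R_\Omega=\alpha(s)\,\langle s|R_\Omega\prod_{x\in\Omega}Z_x
$$

for some phase $\alpha(s)$. By (5), $\prod_{x\in\Omega}Z_x$ commutes with $w_B$. Flipping $s$ thus multiplies the numerator and denominator of $\zeta_B$ by the same factor.

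Both $R_\Omega$ and $w_B$ commute with $\prod_{x\in\Omega}X_x$, so flipping $s$ and $s'$ together also preserves $\zeta_B$. Consequently,

$$
\Phi_\Omega(-s,s')=\Phi_\Omega(s,-s')=\Phi_\Omega(s,s')\qquad\text{at }t=t_n. \tag{A4}
$$

### C. Thermodynamic limit and one-sided derivatives

Divide $\Lambda$ into cubes of side $L_0$ and left-over single sites. The number of bonds between different parts is $b\le dN/L_0+O(L_0L^{d-1})$. Remove these bonds from $H_i$, and remove all $\Phi_\Omega$ that meet more than one part.

By (A1) and (A2), $\log\|M\|_1$ changes by at most $(\beta+\eta)b$. The remaining matrix is a tensor product, on which the trace norm is multiplicative. Letting $L\to\infty$ and then $L_0\to\infty$ shows that $N^{-1}\log\|M\|_1$ converges for real $|u|\le1/4$. The same argument applies to $\mathrm{Tr}A^2$, so $g$ exists.

Next, $M(t+\delta)=e^{\delta\mathcal G}M(t)$, where

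$$
\mathcal G=-iAH_fA^{-1}=\mathcal G_1+i\mathcal G_2
$$

with $\mathcal G_1,\mathcal G_2$ Hermitian. The terms of $H_i$ commute, so $\mathcal G_1$ and $\mathcal G_2$ are sums of bounded finite-range terms.

An $m$-fold commutator of $\mathcal G_1$ with one such term has norm at most $m!\,C_2^m$. For $|\delta|$ below a threshold independent of $N$, it follows that

$$
\|e^{\delta\mathcal G_1}\mathcal G_2e^{-\delta\mathcal G_1}-\mathcal G_2\|\le C_3|\delta|N.
$$

The constants here may depend on $\beta$, $h$ and $J$.

The operator $\mathcal U=e^{\delta\mathcal G}e^{-\delta\mathcal G_1}$ solves $\partial_\delta\mathcal U=i\,\mathcal U e^{\delta\mathcal G_1}\mathcal G_2e^{-\delta\mathcal G_1}$. Its generator is anti-Hermitian up to the error above, so $\|\mathcal U^{-1}\|\le e^{C_3\delta^2N/2}$. The three-lines theorem gives $\|M\|_1^2\le\|e^{\delta\mathcal G_1}M\|_1\|e^{-\delta\mathcal G_1}M\|_1$. Hence

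$$
\|M(t+\delta)\|_1\,\|M(t-\delta)\|_1\ge e^{-C_3\delta^2N}\|M(t)\|_1^2.
$$

Thus $g(t)-C_3t^2/2$ is concave, and $g$ has one-sided derivatives.

### D. Peierls inequality for the trace norm

In this section and the next, $M=M(t_n)$. Let $Q$ be any non-zero diagonal projector and put $M'=MQ$. Define a probability distribution on row configurations by

$$
\mu(s)=\frac{\langle s|\sqrt{M'M'^\dagger}|s\rangle}{\|M'\|_1}.
$$

By the polar decomposition, $\sqrt{M'M'^\dagger}$ equals $M'$ times a unitary. Every diagonal projector $P$ therefore satisfies

$$
\mu(P)\le\frac{\|PM'\|_1}{\|M'\|_1}. \tag{A5}
$$

For $S\subset\Lambda$, let $\partial S$ be the set of bonds between $S$ and $\Lambda\setminus S$. Let $P_S$ project onto the configurations that are antiparallel on every bond of $\partial S$, and let $s^S$ be $s$ flipped on $S$.

Suppose that $s^S$ is in the range of $P_S$. The factors in $M'$ then transform as follows.

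- The Boltzmann factor obeys $A(s^S)=e^{-\beta|\partial S|}A(s)$.
- The one-site entries of $R$ are $\cos\theta$ and $i\sin\theta$, with $\tan\theta=\varsigma$. Hence $R(s^S,s')=R(s,s')\prod_{x\in S}(i\varsigma s_xs'_x)$. The extra factor is a row phase times a column phase, and does not affect the trace norm.
- By (A4), only sets $\Omega$ meeting both $S$ and its complement contribute to $\Psi(s,s')=\Phi(s^S,s')-\Phi(s,s')$. Each such set is connected and so contains a bond of $\partial S$. By (A2), $\|\Psi\|_*\le2\eta|\partial S|$.

Up to a row permutation and diagonal phases, $P_SM'$ is thus $e^{-\beta|\partial S|}$ times a subset of the rows of $e^\Psi\circ M'$. Equations (A1) and (A5) give

$$
\mu(P_S)\le\frac{\|P_SM'\|_1}{\|M'\|_1}\le z^{|\partial S|},\qquad z=e^{-(\beta-2\eta)}. \tag{A6}
$$

The same proof applies to the columns of $PM$, for any non-zero diagonal projector $P$.

Taking $S=\Lambda$ in the three rules above gives one more fact. Reversing all row spins of a block $PMQ$ preserves its trace norm.

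### E. Long-range order

If $s_x\ne s_y$, the antiparallel bonds contain a minimal set $\gamma=\partial S$ separating $x$ from $y$. Call two bonds adjacent if they lie on a common plaquette.

The set $\gamma$ is connected in this sense, by the argument of [23]. Otherwise, split it into two parts that share no plaquette. Each part meets every plaquette in an even number of bonds. Plaquettes generate all cycles of the box, so each part is itself a cut. One of the two separates $x$ from $y$, contradicting minimality.

Each bond has fewer than $6d$ adjacent bonds. At most $(6de)^j$ such sets of size $j$ therefore contain a given bond.

Take $x$ and $y$ at distance greater than $\sqrt L$ from the boundary. This excludes a vanishing fraction of pairs. For small $z$, the sets with $j\ge\sqrt L$ have total probability $o(1)$, by (A6).

A set with $j<\sqrt L$ lies in a cube of diameter at most $j$. Since $d\ge2$, the rest of the box is connected, so this cube contains $x$ or $y$. The cube therefore avoids the boundary, and $\gamma$ bounds a finite subset of $\mathbb Z^d$. In particular, $j\ge2d$. Uniformly in $Q$, we obtain

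$$
\mu(s_x\ne s_y)\le p+o(1),\qquad p=2d\sum_{j\ge2d}(2j+1)^d(6de\,z)^j\le C_4e^{-2d\beta} \tag{A7}
$$

for $\beta\ge\beta_0$.

For $d=2$ and $V=0$, we have $\eta=0$ and can count more precisely. Minimal cuts are self-avoiding dual paths or circuits, so the long ones are negligible when $3e^{-\beta}<1$. The short ones are circuits around $x$ or $y$.

A circuit of length $2j$ around $x$ has at most $j-1$ possible positions for its rightmost crossing of the horizontal ray from $x$. It then has at most $3^{2j-2}$ continuations. We may thus take

$$
p=2\sum_{j\ge2}(j-1)3^{2j-2}e^{-2j\beta}=\frac{18}{(e^{2\beta}-9)^2}. \tag{A8}
$$

From now on $p<1/4$. The magnetisation $m=N^{-1}\sum_xs_x$ satisfies $\mathbb E_\mu m^2\ge1-2p-o(1)$. Fix $0<q<1-2p$. For large $N$,

$$
\mu(m^2\ge q)\ge\mathbb E_\mu m^2-q\ge c_q>0.
$$

The magnetisation takes $N+1$ values. By (A5) with $Q=1$, some value $m_1$ with $m_1^2\ge q$ has a projector $P_{m_1}$ satisfying $\|P_{m_1}M\|_1\ge c_q\|M\|_1/(N+1)$.

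Repeat the argument for the columns of $P_{m_1}M$. This gives a value $m_2$ with $m_2^2\ge q$ and

$$
\|P_{\pm m_1}MP_{m_2}\|_1\ge\frac{c_q^2}{(N+1)^2}\|M\|_1. \tag{A9}
$$

Both signs are allowed by the last remark of Sec. D.

### F. The cusp

For real $|u|\le1/4$, define $\kappa$ by $\tanh\kappa=\tan u$. The ratio of the one-site entries of $R$ at times $t$ and $t_n$ is

$$
\cos u-\varsigma s_xs'_x\sin u=\sqrt{\cos2u}\;e^{-\varsigma\kappa s_xs'_x}.
$$

Therefore

$$
M(t)=(\cos2u)^{N/2}\exp\Big[-\varsigma\kappa\sum_xs_xs'_x+\Phi(t)-\Phi(t_n)\Big]\circ M(t_n). \tag{A10}
$$

Since $\|\sum_xs_xs'_x\|_*\le N$, Eqs. (A1) and (A3) give an upper bound on $\|M(t)\|_1$.

For a lower bound, restrict $M(t)$ to the block in (A9), which cannot increase its trace norm. Choose the sign of $m_1$ so that $-\varsigma\kappa m_1m_2\ge0$. On this block,

$$
\sum_xs_xs'_x=Nm_1m_2+\sum_x(s_x-m_1)(s'_x-m_2).
$$

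The first term is a constant of modulus at least $Nq$. The second is a scalar product of vectors of lengths $\sqrt{N(1-m_1^2)}$ and $\sqrt{N(1-m_2^2)}$. Its $\|\cdot\|_*$ norm is thus at most $N(1-q)$.

Combining (A1), (A3), (A9) and (A10), we find

$$
\frac{\|M(t)\|_1}{\|M(t_n)\|_1}\ge\frac{c_q^2}{(N+1)^2}(\cos2u)^{N/2}\,e^{N[(2q-1)|\kappa|-8\eta|u|]}.
$$

Let $N\to\infty$ and then $q\uparrow1-2p$. Together with the upper bound, this yields

$$
(1-4p)|\kappa|-8\eta|u|\ \le\ g(t_n)-g(t)-\tfrac12\log\cos2u\ \le\ |\kappa|+8\eta|u|. \tag{A11}
$$

As $u\to0$, we have $\kappa=u+O(u^3)$ and $\log\cos2u=O(u^2)$. Hence both $g'(t_n^-)/h$ and $-g'(t_n^+)/h$ lie in $[1-4p-8\eta,\,1+8\eta]$.

Equation (A7) now gives (6), after enlarging $\beta_0$ and reducing $c$ if necessary. Equation (A8) gives (7). This proves Result 1. ∎

### G. Exact rate function of the ring model

The variables $s_x$ commute with both Hamiltonians and are uniformly distributed in $\rho$. For fixed $s$, the rings are independent free systems. The trace norm is additive over direct sums and multiplicative over tensor products. Hence $\mathcal F$ is the uniform average over $s$ of the product of the ring echoes. Orbitals that belong to no ring contribute a factor of one.

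A ring has energies $\cos q$, with $q=\pi j/\nu$ and $0\le j<2\nu$. The integer $j$ is even for flux $0$ and odd for flux $\pi$. The potential (8) alternates around the ring, so it exchanges $q$ and $q+\pi$. Each such pair of momenta is therefore the two-orbital problem of Sec. II B, with $\varepsilon=\cos q$.

In that problem, the empty and doubly occupied states each contribute $1$ to the trace norm. The one-particle block is

$$
\begin{pmatrix}e^{-\beta}\cos\varphi&-i\sin\varphi\\-i\sin\varphi&e^{\beta}\cos\varphi\end{pmatrix},\qquad\varphi=\varepsilon t.
$$

It has determinant $1$, and its trace norm is $2\sqrt{1+\sinh^2\beta\cos^2\varphi}$. Dividing the total by $2+2\cosh\beta$ gives (3).

The echo of the ring joining $x$ and $y$ is consequently

$$
\exp\big[\tfrac12(\lambda_k^++\lambda_k^-)+K_ks_xs_y\big].
$$

Different levels have different nodes, so the average factorises into one Ising partition function per level. Level $k$ has $4^{-k}$ nodes per site and two rings per node, which gives the $k$th term of (10).

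In any finite box, level $k$ contributes at most $C_\beta2^{-k}N$ to $|\log\mathcal F|$. Dominated convergence therefore justifies summing the limits.

### H. Singularities of the ring model

We use the following consequences of Onsager's solution [15]. The function $\mathcal P$ is even and continuously differentiable. It is real analytic except at $\pm K_c$, where

$$
\mathcal P''(K)=-\frac8\pi\log\big||K|-K_c\big|+O(1).
$$

*High levels are analytic.* Fix a bounded interval of real times. For $t$ in a complex neighbourhood of it, the function $\ell(t\cos q)$ is bounded and holomorphic in some strip $|\mathrm{Im}\,q|\le\alpha$. Its Fourier coefficients in $q$ thus decay exponentially.

The sums $\lambda_k^\pm$ sample this $\pi$-periodic function on two equally spaced grids, and only harmonics that are multiples of $\nu$ survive. The zeroth harmonic cancels in their difference. Hence, uniformly in that neighbourhood,

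$$
K_k=O(\nu e^{-\alpha\nu}),\qquad\lambda_k^\pm=O(\nu).
$$

The tail of (10) is therefore a uniformly convergent series of holomorphic functions. Each of the finitely many remaining $K_k$ is analytic and vanishes at $t=0$, so it equals $\pm K_c$ only at isolated times. This proves that the singular set is locally finite.

As $\beta\to0$, the bound on $K_k$ holds with an additional factor $\beta^2$. The first critical time therefore diverges.

*Singularities cannot cancel.* Differentiating (10) twice near a time $t_*$ gives

$$
g''(t)=\frac8\pi\Big(\sum_{k:\,|K_k(t_*)|=K_c}4^{-k}K_k'(t_*)^2\Big)\log|t-t_*|+O(1). \tag{A12}
$$

Levels with $K_k'(t_*)=0$ contribute only to the bounded remainder. All terms in the sum are non-negative. It remains to find a level that crosses $K_c$ with non-zero slope at arbitrarily late times.

*Crossings exist at every temperature.* The function $\ell$ is even and $\pi$-periodic. It decreases from $\ell(0)=0$ to $\ell(\pi/2)=-2\log\cosh(\beta/2)$, with $\ell'<0$ in between.

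Put $\omega_j=\cos(\pi j/\nu)>0$ for $0\le j<\nu/2$. Pairing $j$ with $\nu-j$ gives $K_k(t)=\mathcal K(t\omega)$, where

$$
\mathcal K(\varphi)=\tfrac12\ell(\varphi_0)+\sum_{j=1}^{\nu/2-1}(-1)^j\ell(\varphi_j)
$$

is a function on the torus $(\mathbb R/\pi\mathbb Z)^{\nu/2}$.

Since $\nu$ is a power of two, $\cos(\pi/\nu)$ has algebraic degree $\nu/2$. Each $\omega_j$ is a Chebyshev polynomial of degree $j$ in this number. The $\omega_j$ are thus rationally independent. By Kronecker's theorem, the orbit $t\omega$ visits every open subset of the torus at arbitrarily late times.

The maximum of $|\mathcal K|$ is $2^k\log\cosh(\beta/2)$. It is attained when the even coordinates are $0$ and the $\nu/4$ odd coordinates are $\pi/2$. If this maximum is below $K_c$, level $k$ is analytic at all times.

For any $\beta>0$, however, the maximum exceeds $K_c$ when $k$ is large. For such $k$, set the even coordinates to $0$ and all odd coordinates to the value $\bar\varphi\in(0,\pi/2)$ that solves $-\frac\nu4\ell(\bar\varphi)=K_c$. At this point,

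$$
\mathcal K=K_c,\qquad\omega\cdot\nabla\mathcal K=-\ell'(\bar\varphi)\sum_{j\text{ odd}}\omega_j>0.
$$

Every orbit passing sufficiently close to this point crosses $\mathcal K=K_c$ with positive slope. The orbit $t\omega$ does so at arbitrarily late times, and (A12) gives (11). This proves Result 2, as well as the threshold stated for a single level. ∎
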